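\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pj}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cV}{\mathcal V}

\title{Pseudoconvex domains whose Bergman metrics have constant positive holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhat, Ganguly, Nandi and Xiao realized every positive integer multiple of the Fubini--Study metric as the Bergman metric of a domain in $\C^n$. Their domains are not pseudoconvex, and Huang and Li conjectured that no pseudoconvex domain has a Bergman metric of constant positive holomorphic sectional curvature. We disprove this conjecture for every admissible value of the curvature. For each positive integer $m$ and all large $n$, we construct a pseudoconvex domain in $\C^n$ whose Bergman metric is locally $m$ times the Fubini--Study metric. For $m=1$ such domains exist for every $n\ge4$. For $m=1$ and $n\ge7$ we obtain a continuum of mutually Bergman inequivalent examples whose Bergman spaces also separate points.
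\end{abstract}

\section{Introduction}\label{sec1}

For a complex manifold $M$, let $A^2(M)$ be the Hilbert space of square-integrable holomorphic forms of top degree, and let $K_M$ be its reproducing kernel restricted to the diagonal. On a domain in $\C^n$ we identify forms with functions. By Kobayashi \cite{Ko}, $i\partial\bar\partial\log K_M$ is a K\"ahler metric, the Bergman metric, exactly when $A^2(M)$ is base point free and separates holomorphic directions. Following \cite{BGNX}, we call $M$ \emph{Bergman nondegenerate} if $A^2(M)$ separates points as well. \emph{Bergman equivalence} is the equivalence relation generated by biholomorphisms and by the deletion of closed sets for which the restriction map of Bergman spaces is unitary.

Suppose that a Bergman metric has constant positive holomorphic sectional curvature. Then it is locally isometric to $m$ times the Fubini--Study metric for a positive integer $m$, so the curvature is $2/m$; see \cite[Section 3]{HL1}. Huang and Li \cite{HL1} found the first example, a domain in $\C^2$ with $m=1$, and Hayashida and Kamimoto \cite{HK} extended it to $\C^n$. Bhat, Ganguly, Nandi and Xiao \cite{BGNX} then treated all $m\ge1$ and $n\ge2$, and produced uncountably many Bergman inequivalent examples in each case. See \cite{HMZ} for later work on such domains.

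The examples of \cite{HL1,HK,BGNX} are Reinhardt domains with finite-dimensional Bergman spaces, so none of them is pseudoconvex \cite{En}. This leads to the following conjecture, made in \cite{HL1} and restated in this form in \cite{HL2}.

\medskip
\noindent\textbf{Conjecture (Huang--Li).} \emph{No pseudoconvex domain in $\C^n$ has a well-defined Bergman metric of constant positive holomorphic sectional curvature.}
\medskip

Two recent results come close to this question. Huang and Li \cite{HL2} constructed Stein manifolds with such metrics from hyperelliptic curves and their higher-dimensional analogues. These manifolds are not domains in $\C^n$, and their Bergman spaces do not separate points. Yuan \cite{Yu} disproved Wiegerinck's conjecture by constructing pseudoconvex domains with nontrivial finite-dimensional Bergman spaces. His domains carry no Bergman metric, and he records the Huang--Li conjecture as open. Our first result shows that it fails for every $m$.

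\begin{theorem}\label{thm1}
For every positive integer $m$ there is an integer $n_m$ with the following property. For every $n\ge n_m$ there are a pseudoconvex domain $\Omega\subseteq\C^n$, a nowhere vanishing holomorphic function $h$ on $\Omega$, and a local biholomorphism $\Phi:\Omega\to\C^n$ such that:
\begin{enumerate}[label=\rm(\arabic*)]
\item $A^2(\Omega)$ is spanned by $\{h\Phi^\alpha:\alpha\in\N^n,\ |\alpha|\le m\}$;
\item $K_\Omega=|h|^2(1+\|\Phi\|^2)^m$. In particular, the Bergman metric of $\Omega$ has constant holomorphic sectional curvature $2/m$.
\end{enumerate}
\end{theorem}

Thus the positive constants that occur as the holomorphic sectional curvature of the Bergman metric of a pseudoconvex domain are exactly the numbers $2/m$. For $m=1$ we can say more.

\begin{theorem}\label{thm2}
Theorem \ref{thm1} holds with $n_1=4$.
\end{theorem}

\begin{theorem}\label{thm3}
For every $n\ge7$ there are an increasing family of pseudoconvex domains $\Omega_R\subseteq\C^n$, $R>1$, and a nowhere vanishing holomorphic function $h$ on their union, such that
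\[
K_{\Omega_R}(z,z)=\frac{|h(z)|^2}{\log R}\,(1+\|z\|^2).
\]
These domains are Bergman nondegenerate and mutually Bergman inequivalent.
\end{theorem}

So pseudoconvexity does not remove the abundance found in \cite{BGNX}, even when point separation is required. The domains of Theorem \ref{thm3} also appear to be the first Bergman nondegenerate Stein manifolds of constant positive holomorphic sectional curvature.

\begin{remark}
Unlike the theorem of \cite{BGNX}, our results restrict the dimension. The proof of Theorem \ref{thm1} gives a very large $n_m$, and it does not make $\Phi$ injective. We do not know whether point separation is possible for $m\ge2$, whether $n_m$ can be chosen independent of $m$, or whether the conjecture holds for $n=2,3$.
\end{remark}

We now describe the method and its sources. Yuan's example is an annulus bundle $Z$ over an elliptic curve with $\dim A^2(Z)=1$, placed in $\C^2$ by a theorem of Forstneri\v c and Wold \cite{FW}. We use both ingredients. A product $Z\times F$ is useless for our purpose, because ratios of its $L^2$ forms are constant along $Z$. We take instead a finite abelian cover whose Bergman space splits according to characters. Each nonzero summand is computed on a product with $Z$, but \emph{the product structure depends on the character}. Ratios of forms with different characters then detect every direction. The model for a cover in which every character misses some factor is the threefold of Ein and Lazarsfeld \cite[Example 1.13]{EL}.

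For $m\ge2$ the norms must also be prescribed exactly. As in \cite{BGNX}, we solve this moment problem by approximation followed by Brouwer's theorem. Thin corridors are not available in the pseudoconvex setting, so we vary a plurisubharmonic weight instead of the domain.

Section \ref{sec2} collects the tools. Theorem \ref{thm1} is proved in \S\ref{sec3}. Theorems \ref{thm2} and \ref{thm3} are proved in \S\ref{sec4}, which depends only on \S\ref{sec21} and \S\ref{sec22}.

\section{Tools for the construction}\label{sec2}

\subsection{Notation and elementary facts}\label{sec21}

In intermediate steps, manifolds may be disconnected. For a holomorphic $n$-form $\sigma$ on an $n$-manifold, put $|\sigma|^2=i^{n^2}\sigma\wedge\bar\sigma$. For a weight $w>0$, let $A^2(M,w)$ be the space of such forms with $\int w|\sigma|^2<\infty$. The group of $d$-th roots of unity is $\mu_d$. We fix an elliptic curve $E=\C/\Lambda$ with Weierstrass function $\wp$. The following facts are standard.

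\begin{enumerate}[label=(P\arabic*)]
\item If $w$ is locally bounded below by positive constants, then deleting a nowhere dense analytic set does not change $A^2(M,w)$. Deleting a hypersurface from a Stein manifold, or passing to a finite unramified cover, gives a Stein manifold.
\item If $w,w'$ are continuous and positive and $A^2(M,w)$ is finite-dimensional, then $A^2(M\times M',ww')=A^2(M,w)\otimes A^2(M',w')$ isometrically.
\item Let $a_1,\dots,a_J$ be nowhere vanishing holomorphic functions on $M$, and let $M_a$ be the cover $\{(p,y):y_i^d=a_i(p)\text{ for all }i\}$. Then there is an orthogonal decomposition
\[
A^2(M_a)=\bigoplus_\chi y^\chi A^2\bigl(M,|a^\chi|^{2/d}\bigr),
\]
where $\chi\in\Z^J$ runs over any set of representatives of $(\Z/d)^J$. Squared norms are multiplied by $d^J$.
\item If $A^2(M)\ne0$ and no nonzero element vanishes on a component of $M$, then $M$ is connected. (Otherwise, multiply an element by the indicator function of a component.)
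\end{enumerate}

\subsection{Embeddings and Yuan's domain}\label{sec22}

We use the following case of \cite[Theorem 1.1]{FW}: \emph{the total space of the normal bundle of a closed complex submanifold $H\subsetneq\C^N$, $N\ge2$, is biholomorphic to a domain in $\C^N$.}

\begin{lemma}\label{lem:embed}
Let $Y$ be a connected complex manifold of dimension $N\ge1$, and let $x:Y\to\C^N$ be holomorphic of generic rank $N$. Suppose that the points of $Y$ are separated by finitely many holomorphic functions, each algebraic over the field of meromorphic functions of $x\in\C^N$. Then there is a holomorphic function $\delta\not\equiv0$ on $Y$ such that $\{\delta\ne0\}\times\C$ is biholomorphic to a domain in $\C^{N+1}$.
\end{lemma}

\begin{proof}
Some linear combination $w$ of the given functions generates the field extension that they define. After multiplying $w$ by an entire function of $x$, we may assume that its minimal polynomial $Q(x,w)$ is monic with entire coefficients. Write the given functions as polynomials in $w$ with coefficients meromorphic in $x$. Let $\Delta\not\equiv0$ be an entire multiple of all the denominators and of the discriminant of $Q$, and put $\delta=\Delta\circ x$. Then $(x,w+1/\delta)$ maps $\{\delta\ne0\}$ injectively into
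\[
H=\{(x,w'):\Delta(x)\ne0,\ Q(x,w'-1/\Delta(x))=0\}.
\]
This is a smooth hypersurface, and $\partial/\partial w'$ trivializes its normal bundle. It is closed in $\C^{N+1}$, because the roots of $Q$ are locally bounded in $x$. Apply the Forstneri\v c--Wold theorem to the component of $H$ containing the image.
\end{proof}

Part (a) of the next lemma is due to Yuan \cite{Yu}; we recall the argument.

\begin{lemma}\label{lem:Z}
Let $b\in\{2,3\}$ and $d\ge2$. There are pseudoconvex domains $Z_R\subseteq\C^b$, $R>1$, and a nowhere vanishing holomorphic $b$-form $\omega$ on their union, with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item $A^2(Z_R)=\C\omega$ and $\int_{Z_R}|\omega|^2=\log R$. If $R<R'$, then $Z_R\subseteq Z_{R'}$ and the difference has interior points.
\item The coordinate $s_1$ has no zero on $Z_R$. If $s,s'\in Z_R$ satisfy $s_1^d=(s_1')^d$ and $s_2=s_2'$, then $s_1=s_1'$.
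\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vartheta$ be a unitary character of $\Lambda$ of infinite order. Let $\gamma\in\Lambda$ act on $\C^2$ by $(t,w)\mapsto(t+\gamma,\vartheta(\gamma)w)$. The quotient is a line bundle over $E$ containing the annulus bundle $\{1<|w|<R\}$. The Laurent coefficients in $w$ of a holomorphic function on the annulus bundle are bounded entire functions of $t$. They are therefore constant, and by equivariance only the zeroth can be nonzero. So the Bergman space is spanned by $dt\wedge dw/w$, whose squared norm is proportional to $\log R$.

Now restrict to $E^*=E\setminus\{0\}$. The line bundle becomes $E^*\times\C$, and the annulus bundle becomes Stein since $\log|w|$ is pluriharmonic. The curve $E^*$ is a closed cubic in $\C^2$, so $E^*\times\C$ embeds in $\C^2$. This gives (a) for $b=2$. For $b=3$, take the product with $E^*$ and embed $\C^2\times E^*$ in $\C^3$.

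For (b), consider the automorphism
\[
(s_1,s_2)\mapsto(s_1e^{g},g),\qquad g=\tfrac14s_2-\tfrac5{4d}(s_1^d-1).
\]
It fixes $(1,0)$, with eigenvalues $\pm i/2$. The basin $U$ of this point is biholomorphic to $\C^2$ by \cite[Appendix]{RR}. The automorphism commutes with $(s_1,s_2)\mapsto(\zeta s_1,s_2)$ for $\zeta\in\mu_d$. For $\zeta\ne1$ this map sends $U$ onto the basin of $(\zeta,0)$, which is disjoint from $U$. Transporting the domains by $\C^b\cong U\times\C^{b-2}$ gives (b).
\end{proof}

\subsection{A combinatorial lemma}

\begin{lemma}\label{lem:HJ}
For every $d\ge2$ there is a nonsingular $L\times L$ matrix $A$, with $L\ge2$ and entries in $\{0,1\}$, such that for every row vector $\chi\in\Z^L$ some entry of $\chi A$ is divisible by $d$.
\end{lemma}

\begin{proof}
By the Hales--Jewett theorem \cite{HJ}, for large $H$ every $d$-coloring of $\{1,\dots,d\}^H$ has a monochromatic combinatorial line. Each line has $d$ points, and distinct lines share at most one point. Index the coordinates of $\Z^L$ by the lines $I$. For each point $p$, let $a_p\in\Z^L$ have entry $1$ at the lines through $p$ and $0$ elsewhere. Let $\Gamma$ be the group generated by the $a_p$ and $d\Z^L$.

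Every element of $\Gamma$ is congruent modulo $d$ to $\sum_p\phi(p)a_p$ for some coloring $\phi$ with values in $\Z/d$. Its entry at a monochromatic line is divisible by $d$. On the other hand, the vectors $a_p$ and $\sum_{p\in I}a_p-de_I$ lie in $\Gamma\cap\{0,1\}^L$, where $e_I$ is the standard basis vector. They span $\R^L$, since their span contains each $de_I$. Take $L$ independent ones as the rows of $A$.
\end{proof}

\subsection{Gaussian moments on a Fermat cone}

Fix $d>m\ge1$. Put
\[
P(v)=v_1^d+\dots+v_k^d,\qquad V=\{P=0\}\subseteq\C^k,
\]
and let $\lambda=dv/dP$ be the residue form on $V\setminus\{0\}$. It is homogeneous of degree $k-d$. We write $x_j=\log|v_j|^2$. The next result says that a weight on this hypersurface can reproduce the Gaussian moments of all $k$ coordinates.

\begin{proposition}\label{prop:gauss}
For all large $k$ there is a smooth function $\Psi$ of $x\in\R^k$ with positive definite Hessian, such that $\Psi-\|v\|^2$ is bounded and
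\[
\int_V|v^\alpha|^2e^{-\Psi}|\lambda|^2=\alpha!\qquad(|\alpha|\le m).
\]
\end{proposition}

\begin{proof}
Let $u$ be a standard complex Gaussian variable, put $X=|u|^2$, and let $\ell_0=1,\ell_1,\dots,\ell_m$ be the orthonormal Laguerre polynomials. Choose real $b_1,\dots,b_m\in C_c^\infty(0,\infty)$ with $\Ex[b_j(X)\ell_s(X)]=\delta_{js}$ for $0\le s\le m$. With $b=(b_1,\dots,b_m)$, set
\[
S(v)=k^{-1/2}\sum_jb(|v_j|^2),\qquad \ell_\alpha(v)=\prod_j\ell_{\alpha_j}(|v_j|^2),
\]
\[
g_s(\xi,\eta)=\Ex\bigl[\ell_s(X)\,e^{i\operatorname{Re}(\bar\xi u^d)+i\eta\cdot b(X)}\bigr]\qquad(\xi\in\C,\ \eta\in\R^m).
\]
Averaging over $\arg u$ bounds $|g_0|$ by $\Ex|J_0(|\xi|X^{d/2})|$, where $J_0$ is the Bessel function. This bound is continuous, is less than $1$ for $\xi\ne0$, is at most $1-c|\xi|^2$ near $0$, and decays like a power of $|\xi|$. Also $\Ex\,\ell_s(X)=0$ for $s\ge1$. Hence there are constants $c,C>0$, independent of $k$, with
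\begin{equation}\label{eq:g}
|g_0(\xi,\eta)|\le(1+c|\xi|^2)^{-c},\qquad |g_s(\xi,\eta)|\le C(|\xi|+|\eta|)\quad(s\ge1).
\end{equation}

\smallskip\noindent\textbf{Step 1: Fourier inversion.}
Let $\lambda_\tau$ be the residue form on $\{P=\tau\}$. Up to a constant, the push-forward of a density $G$ under $P$ has density $\int_{P=\tau}G|\lambda_\tau|^2$. For $G=e^{-\|v\|^2}$ and large $k$, its Fourier transform is integrable by \eqref{eq:g}. The density is thus bounded, at every $\tau$ by lower semicontinuity. Scaling shows that the $|\lambda_\tau|^2$-volume of $\{\|v\|\le R\}$ is at most $C_kR^{2(k-d)}$ for all $\tau$ and $R$. Consequently the density is continuous in $\tau$ whenever $G$ is continuous and $O(e^{-\|v\|^2/2})$, and Fourier inversion may be used at $\tau=0$.

Let $|\alpha|\le m$, and let $\#\alpha$ be the number of nonzero entries of $\alpha$. For a trigonometric polynomial $T$ on $\R^m$, with arbitrary real frequencies, define
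\[
\Lambda^k_\alpha(T)=c_k\,k^{\#\alpha/2}\int_V\ell_\alpha\,T(S)\,e^{-\|v\|^2}|\lambda|^2.
\]
For a suitable $c_k>0$ depending only on $k$, inversion gives, for $T_\eta(y)=e^{i\eta\cdot y}$,
\[
\Lambda^k_\alpha(T_\eta)=k^{\#\alpha/2}\int_\C\prod_{j=1}^kg_{\alpha_j}\Bigl(\frac\xi{\sqrt k},\frac\eta{\sqrt k}\Bigr)\,dA(\xi).
\]
By symmetry, $\Lambda^k_\alpha$ depends on $\alpha$ only through the partition formed by its nonzero entries.

\smallskip\noindent\textbf{Step 2: the limit $k\to\infty$.}
At $(\xi,\eta)/\sqrt k$, Taylor expansion gives $\sqrt k\,g_s\to i\eta_s$ for $s\ge1$, and $g_0^k\to e^{-\sigma|\xi|^2-Q(\eta)}$. Here $\sigma>0$ and $Q(\eta)=\frac12\Ex(\eta\cdot b(X))^2$. By \eqref{eq:g}, for $k\ge k_0\ge2m$ the integrand is dominated by a constant times $(1+|\xi|)^m(1+c|\xi|^2/k_0)^{-ck_0/2}$. This is integrable if $k_0$ is large. Therefore
\[
\Lambda^k_\alpha(T_\eta)\longrightarrow\Lambda_\alpha(T_\eta):=\frac\pi\sigma\,e^{-Q(\eta)}\prod_{\alpha_j>0}i\eta_{\alpha_j}.
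\]
Distinct partitions give distinct monomials in $\eta$, so the functionals $\Lambda_\alpha$ are linearly independent. Also $\Lambda_\alpha(1)=0$ for $\alpha\ne0$.

\smallskip\noindent\textbf{Step 3: the correction.}
Choose real trigonometric polynomials $T^\beta$ dual to the $\Lambda_\alpha$, with $\alpha,\beta$ running over partitions of size at most $m$. The linear system
\[
\Lambda^k_\alpha\Bigl(1+\sum_\beta p_\beta T^\beta\Bigr)=\Lambda_\alpha(1)
\]
has a matrix tending to the identity, and for large $k$ it has a solution $p=p(k)\to0$. Put
\[
\Psi=\|v\|^2-\log\Bigl(1+\sum_\beta p_\beta T^\beta(S)\Bigr)+\text{const},
\]
normalized so that $e^{-\Psi}|\lambda|^2$ has mass one. Every $\ell_\alpha$ with $0<|\alpha|\le m$ has integral zero for this measure. So the moments are those of the Gaussian.

Finally, differentiate with respect to $x$ in a direction $y\in\R^k$. Since $b$ has compact support in $(0,\infty)$, both $|S'|^2$ and $|S''|$ are at most $C\sum_je^{x_j}y_j^2$, with $C$ independent of $k$. The Hessian of $\|v\|^2$ is $\sum_je^{x_j}y_j^2$. As $p\to0$, the Hessian of $\Psi$ is positive definite for large $k$.
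\end{proof}

\subsection{Exact moments for polynomial weights}

Fix $k\ge d+2$ as in Proposition \ref{prop:gauss}. Let $W\subseteq\C^N$ be either $\C$, with $\lambda=dv$, or a finite product of copies of $V$, with $\lambda$ the product of the residue forms.

\begin{proposition}\label{prop:poly}
There is $\varepsilon>0$ such that the following holds for every large integer $\nu$, and then for every large integer $D$. Put $\kappa=2^\nu D$. For each real vector $(M_\alpha)_{|\alpha|\le m}$ within distance $\varepsilon$ of $(\alpha!)$, there is a polynomial $B$ in $v_1^D,\dots,v_N^D$, of degree at most $\nu\kappa$ in $v$, such that
\[
\int_W|v^\alpha|^2|B|^{-2/\kappa}|\lambda|^2=M_\alpha\qquad(|\alpha|\le m).
\]
\end{proposition}

\begin{proof}
Adding the weights of the factors gives a function $\Psi$ on $W$ with the properties in Proposition \ref{prop:gauss}. For $W=\C$ take $\Psi=|v|^2+\text{const}$.

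\smallskip\noindent\textbf{Step 1: a family of weights.}
The monomials of degree at most $m<d$ are linearly independent on $W$, since they have distinct $\mu_d^N$-characters. By polarization, so are the functions $|v^\alpha|^2$. Hence there are real $\phi_\beta\in C_c^\infty(\R^N)$ with $\int_W\phi_\beta(x)|v^\alpha|^2e^{-\Psi}|\lambda|^2=\delta_{\alpha\beta}$. Set
\[
\Psi_\theta=\Psi-\log\Bigl(1+\sum_\beta\theta_\beta\phi_\beta\Bigr).
\]
Choose $\varepsilon$ so that $\Psi_\theta$ is defined and convex in $x$ for $\|\theta\|\le3\varepsilon$. The moments of $e^{-\Psi_\theta}|\lambda|^2$ are $\alpha!+\theta_\alpha$.

\smallskip\noindent\textbf{Step 2: piecewise linear weights.}
Since $\Psi_\theta=\sum e^{x_j}+O(1)$, its Legendre transform $\Psi_\theta^*$ is finite exactly on $[0,\infty)^N$. It is continuous there \cite[Theorem 10.2]{Ro}, and it is continuous in $\theta$. Put
\[
\mathcal A_\nu=\{a\in2^{-\nu}\N^N:|a|\le\nu\},\qquad
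\Psi_{\theta,\nu}=\max_{a\in\mathcal A_\nu}\bigl(a\cdot x-\Psi_\theta^*(a)\bigr).
\]
Then $\Psi_{\theta,\nu}$ increases to $\Psi_\theta$, and $\Psi_{\theta,\nu}=\nu\log(1+\|v\|^2)+O_\nu(1)$. For $\nu>m+N$ the moments of $e^{-\Psi_{\theta,\nu}}|\lambda|^2$ are finite and continuous in $\theta$. By Dini's theorem, for large $\nu$ they are within $\varepsilon$ of $(\alpha!+\theta_\alpha)$, uniformly in $\theta$. Fix such a $\nu$.

\smallskip\noindent\textbf{Step 3: polynomial weights.}
Put
\[
B_{\theta,D}=\sum_{a\in\mathcal A_\nu}e^{-\kappa\Psi_\theta^*(a)/2}v^{\kappa a},\qquad
\varphi_{\theta,D}=\frac1\kappa\log|B_{\theta,D}|^2-\nu\log(1+\|v\|^2).
\]
Let $D_j\to\infty$ and $\theta_j\to\theta$. Wherever the maximum defining $\Psi_{\theta,\nu}$ is attained only once, $\varphi_{\theta_j,D_j}$ tends to the bounded function $\Psi_{\theta,\nu}-\nu\log(1+\|v\|^2)$. This holds almost everywhere on $W$, because no nontrivial Laurent monomial is constant on $W$.

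Let $\widetilde W$ be a resolution of the closure of $W$ in $\pj^N$. On $\widetilde W$ the functions $\varphi_{\theta_j,D_j}$ are uniformly bounded above, and are plurisubharmonic after adding fixed smooth local potentials. They therefore converge in $L^1(\widetilde W)$. We use the following case of \cite[Theorem 0.2]{DK}: \emph{if plurisubharmonic functions $\psi_j$ converge in $L^1_{\rm loc}$ to a locally bounded plurisubharmonic function $\psi$, then $e^{-c\psi_j}\to e^{-c\psi}$ in $L^1_{\rm loc}$ for every $c>0$.} It shows that $e^{-\varphi_{\theta_j,D_j}}$ converges in $L^2(\widetilde W)$.

The finite measure $|v^\alpha|^2(1+\|v\|^2)^{-\nu}|\lambda|^2$ has bounded density on $\widetilde W$. Indeed, it is the squared norm of a meromorphic $\mathcal O(\nu)$-valued top form, which is holomorphic because it is square-integrable. Hence the moment vector $M^D(\theta)$ of $|B_{\theta,D}|^{-2/\kappa}|\lambda|^2$ converges to that of Step 2, uniformly in $\theta$. The same argument bounds $e^{-\varphi_{\theta,D}}$ in $L^2$ uniformly in $\theta$ for large $D$. So $M^D$ is continuous by Vitali's theorem.

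For large $D$ we now have $\|M^D(\theta)-(\alpha!)-\theta\|\le2\varepsilon$. Thus $\theta\mapsto\theta-M^D(\theta)+M$ maps the ball $\|\theta\|\le3\varepsilon$ into itself. A Brouwer fixed point gives the required polynomial.
\end{proof}

\section{Construction of the domain and proof of Theorem \ref{thm1}}\label{sec3}

The construction has three stages. First we build an affine variety whose $L^2$ forms correspond to the monomials of degree $m$ in $n+1$ variables, with prescribed norms. The ratios of these forms are constant along $r$ auxiliary directions, and they satisfy $J$ equations, where $J$ is the number of cones used. Next we twist by a cover of $E^J$. This removes the equations and makes the auxiliary directions, and those of Yuan's domain, visible. Finally we embed the result in $\C^n$.

\subsection{Choice of the data}

Let $d\ge2m$ be a power of $2$. Take $L$ and $A$ from Lemma \ref{lem:HJ}, and $k\ge d+2$ from Proposition \ref{prop:gauss}. In each copy of $V$, call the first $d$ coordinates \emph{marked}.

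For large $\tau>0$ put $f=1-\wp/\tau$. Let $E^\circ$ be the complement in $E$ of $0$ and of the zeros of $f$ and $\wp'$. For $0\le j\le m$,
\begin{equation}\label{eq:E}
A^2(E^\circ,|f|^{-2j/d})=\C\,dt.
\end{equation}
Indeed, the weight is integrable and $2j/d\le1$, so a form in this space can have at most a simple pole at $0$ and no other pole. The residue theorem excludes that pole.

Let $\rho_j$ be the mean of $|f|^{-2j/d}$ over $E$, so that $\rho_0=1$. As $\tau\to\infty$ we have $\rho_j\to1$. To see this, note that the set $\{|f|<1/2\}$ contributes $O(1/\tau)$, and use bounded convergence elsewhere.

For a monomial $v^\alpha$ of degree at most $m$ on $V^L$, let $\chi(\alpha)\in\N^L$ list its degrees in the marked coordinates of the $L$ factors. Every entry of $\chi(\alpha)A$ lies in $[0,m]$. Set
\begin{equation}\label{eq:rho}
\rho(\alpha)=\prod_l\rho_{(\chi(\alpha)A)_l}.
\end{equation}
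Fix $\tau$ so large that Proposition \ref{prop:poly} applies on $V^L$ to $M_\alpha=\alpha!/\rho(\alpha)$. Fix $\nu$ large enough for that proposition on both $V^L$ and $\C$. All these choices depend only on $m$.

Now let $n$ be large, and let $D$ be the least power of $2$ with $D\ge\nu(n+1)$. Define $r,q,J,n'$ by
\[
\kappa=2^\nu D=2^r,\qquad q=r+2,\qquad J=(q+1)L,\qquad n'=n+1-kJ.
\]
Since $r=O(\log n)$, for all large $n$ we have $n'\ge1$. Moreover $d\mid D$, and $D$ is large enough for Proposition \ref{prop:poly}. Put
\[
\cV=(V^L)^{q+1}\times\C^{n'}\subseteq\C^{n+1},
\]
with product form $\lambda$ and coordinates $v_0,\dots,v_n$, where $v_0$ is a coordinate of $\C^{n'}$. Let $B$ be the product of the polynomials given by Proposition \ref{prop:poly}, with moments $\alpha!/\rho(\alpha)$ on each $V^L$ and $\alpha!$ on each $\C$.

From now on $A$ denotes the $J\times J$ block diagonal matrix with $q+1$ copies of the previous $A$. Its blocks have index sets $I_1,\dots,I_{q+1}$, with $J\in I_{q+1}$. We define $\chi(\alpha)\in\N^J$ and $\rho(\alpha)$ on $\cV$ as before.

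\subsection{An affine variety with the required forms}

\noindent\textbf{Step 1. The weighted space on $\cV$.}
Every element of $A^2(\cV_{\rm reg},|B|^{-2/\kappa})$ is $\lambda$ times a polynomial of degree less than $D$. Indeed, $\cV$ is a normal cone, so the coefficient of $\lambda$ is a convergent sum of homogeneous polynomials. These are orthogonal for the weight $(1+\|v\|^2)^{-D}$, which is at most a constant times $|B|^{-2/\kappa}$. Since $\lambda$ is homogeneous of positive degree, no term of degree at least $D$ can occur.

The forms $v^\alpha\lambda$ with $|\alpha|=m$ lie in this space and have squared norms $\alpha!/\rho(\alpha)$. They are orthogonal, because the measure is invariant under $\mu_d^{n+1}$.

\smallskip\noindent\textbf{Step 2. Replacing the weight by $r$ variables.}
Let $\widetilde F\subseteq\cV\times\C^r$ be given by
\[
u_1^2=B(v)-u_2^4-u_3^8-\dots-u_r^{2^r}.
\]
We keep only the points where all $u_i$, all $v_j$, and the $J$ sums $\sum_{\rm marked}v_j^d$ (one for each factor $V$) are nonzero. This is a smooth irreducible affine variety. Put $\tilde\eta=\lambda\wedge du_2\wedge\dots\wedge du_r/u_1$.

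For $b\ne0$ and $j\ge1$, an entire function of $u$ is square-integrable against $|b-u^{2^{j+1}}|^{-2/2^j}$ only if it is constant, since this weight decays like $|u|^{-4}$. By scaling,
\[
\int_\C|b-u^{2^{j+1}}|^{-2/2^j}\,dA(u)=c_j|b|^{-2/2^{j+1}},\qquad 0<c_j<\infty.
\]
Apply (P3) to the double cover $u_1$. The invariant summand vanishes because $A^2(\C)=0$. In the other summand, integrate successively in $u_2,\dots,u_r$. It follows that $G\lambda\mapsto G\tilde\eta$ identifies $A^2(\cV_{\rm reg},|B|^{-2/\kappa})$ with $A^2(\widetilde F)$, up to a constant factor in the norm.

\smallskip\noindent\textbf{Step 3. Selecting degree $m$.}
Let $\zeta\in\mu_D$ act freely on $\widetilde F$ by multiplying $v$ by $\zeta$ and $u_r$ by $\zeta^{-m-\deg\lambda}$. Then $\tilde\eta$ is multiplied by $\zeta^{-m}$. So $\eta=v_0^m\tilde\eta$ descends to $F=\widetilde F/\mu_D$. By Step 1, $A^2(F)$ has the orthogonal basis
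\[
(v/v_0)^\alpha\eta,\qquad \alpha\in\N^{n+1},\ |\alpha|=m,
\]
with squared norms proportional to $\alpha!/\rho(\alpha)$.

\smallskip\noindent\textbf{Step 4. Decomposition into characters.}
Let the $i$-th factor of $\mu_d^J$ multiply the marked coordinates of the $i$-th copy of $V$. This action preserves $B$. It also preserves $\eta$, since exactly $d$ coordinates of each copy are marked.

Let $y_i$ be the first marked coordinate of the $i$-th copy, divided by $v_0$. These functions show that the action on $F$ is free. Hence $F_0=F/\mu_d^J$ is a smooth irreducible affine variety, and
\[
\dim F_0=n-J+r,\qquad F=\{y_i^d=a_i\},
\]
where the $a_i$ are nowhere vanishing functions on $F_0$. There are nowhere vanishing functions $b_j$ on $F_0$ such that $v_j/v_0=b_jy_i$ if $v_j$ is marked in the $i$-th copy, and $v_j/v_0=b_j$ if $v_j$ is unmarked. Now (P3) gives the following.

\begin{lemma}\label{lem:F0}
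If $\chi\in\Z^J$ is not congruent modulo $d$ to any $\chi(\alpha)$ with $|\alpha|=m$, then $A^2(F_0,|a^\chi|^{2/d})=0$. If $\chi$ equals some such $\chi(\alpha)$, this space has the orthogonal basis $\{b^\alpha\eta:|\alpha|=m,\ \chi(\alpha)=\chi\}$. The squared norms are $c\,\alpha!/\rho(\alpha)$, with $c$ independent of $\alpha$ and $\chi$.
\end{lemma}

We shall also use the algebraically independent functions
\[
\psi_1=v_0^D,\qquad \psi_2=u_2^D,\quad\dots,\quad\psi_r=u_r^D
\]
on $F_0$. Together with the functions $(v_j/v_0)^d$, they define an immersion of $F_0$.

\subsection{The twisted cover and its Bergman space}

Let $Z\subseteq\C^2$ be one of the domains of Lemma \ref{lem:Z}, applied with exponent $2$. For $(p,s,t)\in F_0\times Z\times(E^\circ)^J$ put
\[
\psi_{r+1}=\wp'(t_J)s_1,\qquad \psi_{r+2}=s_2.
\]
Let $X_0$ be the closed submanifold defined by the $q$ equations
\begin{equation}\label{eq:check}
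\sum_{l\in I_\gamma}t_l=\psi_\gamma\pmod\Lambda,\qquad 1\le\gamma\le q.
\end{equation}
It is Stein, of dimension $(n-J+r)+2+J-q=n$.

The key property of $X_0$ is the following. \emph{Omit any one variable $t_l$ from each of $I_1,\dots,I_q$. Then the remaining variables identify $X_0$ with the complement of a nowhere dense analytic set in $F_0\times Z\times(E^\circ)^{J-q}$.} Define $h=\eta\wedge\omega\wedge\bigwedge dt_l$, the last product being over the remaining indices. This form has no zeros. Up to sign it is independent of the omitted indices, because each $d\psi_\gamma$ involves only $dp$, $ds$ and $dt_J$.

Let $X\to X_0$ be the finite unramified cover
\begin{equation}\label{eq:cover}
y_i^d=a_i(p)\prod_lf(t_l)^{-A_{il}},\qquad 1\le i\le J.
\end{equation}
It is Stein. On $X$ put $\Phi_j=b_jy_i$ if $v_j$ is marked in the $i$-th copy, and $\Phi_j=b_j$ otherwise. Thus $\Phi_0=1$.

\begin{proposition}\label{prop:basis}
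The forms $\Phi^\alpha h$, with $\alpha\in\N^{n+1}$ and $|\alpha|=m$, are an orthogonal basis of $A^2(X)$. Their squared norms are $c'\alpha!$, with $c'$ independent of $\alpha$.
\end{proposition}

\begin{proof}
By (P3), the summand of $A^2(X)$ belonging to $\chi$ is $y^\chi$ times the Bergman space of $X_0$ with weight
\[
|a^\chi|^{2/d}\prod_l|f(t_l)|^{-2(\chi A)_l/d}.
\]
By Lemma \ref{lem:HJ}, each of $I_1,\dots,I_q$ contains an index $l$ with $d\mid(\chi A)_l$. The corresponding factor of the weight is the squared modulus of a nowhere vanishing holomorphic function, so it can be absorbed into the forms. Omit these $q$ variables. The remaining weight is a product, and (P1) and (P2) identify the summand with
\[
A^2(F_0,|a^\chi|^{2/d})\otimes A^2(Z)\otimes\bigotimes_{l\text{ not omitted}}A^2\bigl(E^\circ,|f|^{-2(\chi A)_l/d}\bigr).
\]
By Lemma \ref{lem:F0}, this vanishes unless the class of $\chi$ contains some $\chi(\alpha)$. In that case take $\chi=\chi(\alpha)$. All entries of $\chi A$ then lie in $[0,m]$, so the omitted ones are zero. By \eqref{eq:E}, the summand has the orthogonal basis $y^\chi b^\alpha h=\Phi^\alpha h$, where $\chi(\alpha)=\chi$. Up to a constant independent of $\alpha$, the squared norms are
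\[
\frac{\alpha!}{\rho(\alpha)}\prod_l\rho_{(\chi A)_l}=\alpha!
\]
by \eqref{eq:rho}.
\end{proof}

\begin{proposition}\label{prop:imm}
The map $\Phi=(\Phi_1,\dots,\Phi_n):X\to\C^n$ is a local biholomorphism, and $X$ is connected.
\end{proposition}

\begin{proof}
On $F_0$, the equation of the $i$-th copy of $V$ reads $a_i\sum_{\rm marked}b_j^d+\sum_{\rm unmarked}b_j^d=0$, and both sums are nonzero. Hence, by \eqref{eq:cover},
\[
\frac{\sum_{\rm marked}\Phi_j^d}{\sum_{\rm unmarked}\Phi_j^d}=-\prod_lf(t_l)^{-A_{il}}.
\]
Consider a tangent vector annihilated by $d\Phi$. Since $A$ is nonsingular and $f'\ne0$ on $E^\circ$, it is annihilated by every $dt_l$. By \eqref{eq:check}, it is annihilated by every $d\psi_\gamma$, and hence by $ds$. The function $(v_j/v_0)^d$ on $F_0$ equals $\Phi_j^d$ times a function of $t$, so its differential annihilates the vector too. These functions and $\psi_1,\dots,\psi_r$ immerse $F_0$. Therefore the vector is zero.

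It follows that no nonzero combination of the $\Phi^\alpha h$ vanishes on an open set. Connectedness now follows from (P4).
\end{proof}

\subsection{Embedding in $\C^n$ and conclusion}

Let $Y_0$ be the set of points
\[
(p,\sigma,t_1,\dots,t_{J-1})\in F_0\times\C^2\times(E^\circ)^{J-1}
\]
satisfying \eqref{eq:check} with $(\psi_{r+1},\psi_{r+2})$ replaced by $\sigma$. It is a connected manifold of dimension $n-1$. Put $a_i'=a_i\prod_{l<J}f(t_l)^{-A_{il}}$. Since $A$ is nonsingular, we may choose $i_0$ with $A_{i_0J}=1$. Let $Y\to Y_0$ be the cover
\[
(y_i')^d=a_i'/(a'_{i_0})^{A_{iJ}},\qquad i\ne i_0.
\]
Map $X$ to $Y\times\C$ by keeping $p,t_1,\dots,t_{J-1}$, setting
\[
\sigma=(\wp'(t_J)s_1,s_2),\qquad y_i'=y_i/y_{i_0}^{A_{iJ}},
\]
and taking $y_{i_0}$ as the last coordinate.

This map is injective. The image point determines all the $y_i$, and also $f(t_J)=a'_{i_0}/y_{i_0}^d$. It thus determines $t_J$ up to sign, and hence $s_1^2$ and $s_2$. By Lemma \ref{lem:Z}(b) it determines $s_1$. It then determines $\wp'(t_J)$, and so $t_J$. Since the dimensions agree, the map is an open embedding.

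We apply Lemma \ref{lem:embed} to the component of $Y$ that meets the image. As the components of $x$ we take the following $n-1$ functions:
\begin{itemize}
\item $\dim F_0$ algebraically independent regular functions on $F_0$, including $\psi_1,\dots,\psi_r$;
\item the two components of $\sigma$;
\item the functions $\wp(t_l)$ with $l<J$, omitting one index from each of $I_1,\dots,I_q$.
\end{itemize}
This map has generic rank $n-1$. The points of $Y$ are separated by generators of the coordinate ring of $F_0$, together with $\sigma$, all $\wp(t_l)$ and $\wp'(t_l)$, and the $y_i'$. By \eqref{eq:check} and the addition theorem for $\wp$, all these are algebraic over the meromorphic functions of $x$. So the lemma applies.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm1}.}
We have shown that $X$, with a hypersurface deleted, is biholomorphic to a domain $\Omega\subseteq\C^n$. By (P1), $\Omega$ is Stein, hence pseudoconvex, and it has the same Bergman space as $X$. Proposition \ref{prop:basis} gives (1), together with
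\[
K_\Omega=\sum_{\alpha\in\N^{n+1},\,|\alpha|=m}\frac{|\Phi^\alpha h|^2}{c'\alpha!}=\frac{|h|^2}{c'm!}\,(1+\|\Phi\|^2)^m.
\]
Rescale $h$ and identify it with a function on $\Omega$. With Proposition \ref{prop:imm}, this gives (2). \qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec4}

For $m=1$ there is no moment problem. It suffices to have $\dim A^2=n+1$, with ratios of forms that give local coordinates. Any orthonormal basis $h,h\Phi_1,\dots,h\Phi_n$ then yields the kernel $|h|^2(1+\|\Phi\|^2)$.

\subsection{Proof of Theorem \ref{thm2}}

Let $g$ be a polynomial of degree $2l$ on $\C^j$ whose zero set in $\pj^j$ is smooth and reduced. Checking orders along this zero set and at infinity gives
\begin{equation}\label{eq:double}
A^2(\C^j\setminus\{g=0\},|g|^{-1})=\{G\,dx:\ G\text{ a polynomial},\ \deg G\le l-j-1\}.
\end{equation}

Let $n\ge4$ and take $Z\subseteq\C^2$ from Lemma \ref{lem:Z}. We use variables $s\in Z$, $x,w\in\C$ and $x'\in\C^{n-4}$, and put $\xi=s_1x+s_2$. Choose distinct numbers $e_1,\dots,e_5$ and set $q_j(w)=\prod_{i\ne j}(w-e_i)$. Let $p_4,p_6$ be squarefree polynomials of degrees $4$ and $6$. Let $g,\tilde g$ be generic polynomials in $x'$ of degrees $2n-6$ and $2n-4$; if $n=4$, take $g=\tilde g=1$. Let $X$ be the Stein manifold
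\[
y_1^2=q_1(w)p_6(x)g(x'),\qquad
y_2^2=q_2(w)p_6(\xi)g(x'),\qquad
y_3^2=q_3(w)p_4(x)\tilde g(x'),
\]
with $y_1y_2y_3\ne0$.

Apply (P3), with representatives $\chi\in\{0,-1\}^3$. The trivial character contributes nothing, since $A^2(\C)=0$. A product of two or three of $q_1,q_2,q_3$ is a square times a squarefree quadratic. So these characters contribute nothing either, by \eqref{eq:double} in the variable $w$ and (P2).

For each of the three remaining characters the weight is a product. For $y_1$ and $y_3$ we use the coordinates $(s,x,w,x')$, and for $y_2$ we use $(s,\xi,w,x')$. With $\theta=\omega\wedge dx\wedge dw\wedge dx'$, we obtain the basis
\[
\frac\theta{y_1},\ \frac{x\theta}{y_1},\qquad
\frac{s_1\theta}{y_2},\ \frac{\xi s_1\theta}{y_2},\qquad
\frac\theta{y_3},\ \frac{x_1'\theta}{y_3},\ \dots,\ \frac{x'_{n-4}\theta}{y_3}.
\]
It has $n+1$ elements. The ratios determine $x$, $\xi$ and $x'$. Next $(y_3/y_1)^2$ determines $w$, and $(s_1y_1/y_2)^2$ determines $s_1^2$. So the ratios have generic rank $n$ on every component, and $X$ is connected by (P4).

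The variables $(x,\xi,w,x',y)$ lie on a smooth affine variety $Y$ of dimension $n-1$. Adjoining $s_1$ embeds $X$ in $Y\times\C$. By Lemma \ref{lem:embed}, $X$ minus a hypersurface is biholomorphic to a domain in $\C^n$. Delete also the zero set of the Jacobian of the ratios, and choose an orthonormal basis whose first element is a multiple of $\theta/y_1$. The theorem follows from (P1). \qed

\subsection{Proof of Theorem \ref{thm3}}

\noindent\textbf{Step 1. A family of Fermat hypersurfaces.}
Put $N=n-4\ge3$ and $d=N+2$. Take $Z_R\subseteq\C^3$ from Lemma \ref{lem:Z} with this $d$. For $s\in Z_R$ and $x\in\C^2$ put
\[
\xi=(s_1x_1+s_3,\ x_2+s_2).
\]
Choose quartics $c_0,\dots,c_N$ on $\C^2$ that are products of affine linear functions. We require that $c_0$ and $c_2$ have four distinct factors, that the others have the form $\ell^2\ell'\ell''$, and that all the lines involved are distinct and in general position. Write $\hat c_j$ for the product of the distinct factors of $c_j$. With $c_{N+1}=c_2$, set
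\[
f_0=\frac{c_1(\xi)}{c_0(\xi)},\qquad f_1=\frac{c_0(\xi)}{c_1(\xi)},\qquad
f_j=\frac{c_{j+1}(x)}{c_j(x)}\quad(2\le j\le N).
\]
Then $\prod_jf_j=1$. Let $M_R\subseteq Z_R\times\C^2$ be the set where $c_0(\xi)c_1(\xi)c_2(x)\cdots c_N(x)\ne0$, and put
\[
X_R=\Bigl\{(s,x,[u])\in M_R\times\pj^N:\ \sum_jf_ju_j^d=0\Bigr\}.
\]
This is a connected manifold of dimension $5+(N-1)=n$.

\smallskip\noindent\textbf{Step 2. The Bergman space.}
By adjunction, the holomorphic top forms on a fiber have the basis
\[
\sigma_j=\operatorname{Res}\frac{u_j\sum_i(-1)^iu_i\,du_0\wedge\dots\wedge\widehat{du_i}\wedge\dots\wedge du_N}{\sum_if_iu_i^d},\qquad 0\le j\le N.
\]
These forms are orthogonal, since they have distinct $\mu_d^{N+1}$-characters. Rescale each $u_i$ by $f_i^{-1/d}$ and use $\prod_if_i=1$. This shows that $\sigma_j$ has squared norm $c|f_j|^{-2/d}$ on the fiber, with $c$ constant. Hence
\[
A^2(X_R)=\bigoplus_j\sigma_j\wedge A^2(M_R,|f_j|^{-2/d}).
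\]
Use the coordinates $(s,\xi)$ for $j=0,1$ and $(s,x)$ for $j\ge2$. By (P1) and (P2), each summand is $\omega$ times a weighted Bergman space on $\pj^2$. All multiplicities in the quartics are less than $d$. So this space consists of the $2$-forms with at most simple poles along $\{\hat c_j=0\}$ and no other poles. Its dimension is $3$ for $j=0,2$, and $1$ otherwise.

Put $\beta_j=\epsilon_j\,\sigma_j\wedge\omega\wedge dx$, where $\epsilon_j=s_1/\hat c_j(\xi)$ for $j=0,1$ and $\epsilon_j=1/\hat c_j(x)$ for $j\ge2$. Then
\[
\beta_0,\dots,\beta_N,\qquad \xi_1\beta_0,\ \xi_2\beta_0,\qquad x_1\beta_2,\ x_2\beta_2
\]
is a basis of $A^2(X_R)$ with $N+5=n+1$ elements. Its Gram matrix is $\log R$ times a matrix independent of $R$.

\smallskip\noindent\textbf{Step 3. Injectivity.}
Let $X_R'$ be the complement in $X_R$ of the hypersurface
\[
u_0u_2(f_0u_0^d+f_1u_1^d)=0.
\]
It is Stein and has the same Bergman space. On $X_R'$ the ratios of the basis elements determine $x$ and $\xi$, hence $s_2$ and all the $f_j$. They also determine the point $[s_1u_0:s_1u_1:u_2:\dots:u_N]$. The equation of $X_R$ then gives
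\[
s_1^d=-\frac{f_0(s_1u_0)^d+f_1(s_1u_1)^d}{\sum_{j\ge2}f_ju_j^d},
\]
where the denominator is nonzero. By Lemma \ref{lem:Z}(b) we recover $s_1$, and then $s_3$ and $[u]$. So the ratios separate the points of $X_R'$.

\smallskip\noindent\textbf{Step 4. Conclusion.}
Choose an orthogonal basis $h,hz_1,\dots,hz_n$, independent of $R$, in which $h$ is a multiple of $\beta_0$ and every element has squared norm $\log R$. The form $h$ has no zeros on $X_R'$. By Step 3, $z$ maps $X_R'$ biholomorphically onto a pseudoconvex domain $\Omega_R\subseteq\C^n$. Its Bergman kernel is $|h|^2(1+\|z\|^2)/\log R$, and its Bergman space $h\cdot\operatorname{span}\{1,z_1,\dots,z_n\}$ shows that it is Bergman nondegenerate.

Finally, suppose that deleting a closed set induces a unitary restriction map between nontrivial Bergman spaces. Then the set has measure zero, and the kernel is unchanged on its complement. So the total volume of the Bergman metric is invariant under Bergman equivalence. For $\Omega_R$ this is the Fubini--Study volume, which is finite and, by Lemma \ref{lem:Z}(a), strictly increasing in $R$. Hence the domains are mutually Bergman inequivalent. \qed

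\begin{thebibliography}{BGNX}
\bibitem[BGNX]{BGNX} S. Bhat, S. Ganguly, A. K. Nandi and M. Xiao, \emph{Abundance of Bergman metrics with constant positive holomorphic sectional curvature}, arXiv:2605.17105.
\bibitem[DK]{DK} J.-P. Demailly and J. Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 525--556.
\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. 10 (1997), 243--258.
\bibitem[En]{En} M. Engli\v s, \emph{Singular Berezin transforms}, Complex Anal. Oper. Theory 1 (2007), 533--548.
\bibitem[FW]{FW} F. Forstneri\v c and E. F. Wold, \emph{Runge tubes in Stein manifolds with the density property}, Proc. Amer. Math. Soc. 148 (2020), 569--575.
\bibitem[HJ]{HJ} A. W. Hales and R. I. Jewett, \emph{Regularity and positional games}, Trans. Amer. Math. Soc. 106 (1963), 222--229.
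\bibitem[HK]{HK} C. Hayashida and J. Kamimoto, \emph{Unbounded Reinhardt domains with finite-dimensional Bergman spaces in $\C^n$}, arXiv:2602.13732.
\bibitem[HMZ]{HMZ} G. Heier, R. Mudaliar and H. Zuo, \emph{Biholomorphic rigidity and symmetry breaking for domains with Bergman metric of constant positive holomorphic sectional curvature}, arXiv:2610.13831.
\bibitem[HL1]{HL1} X. Huang and S.-Y. Li, with an appendix by J. N. Treuer, \emph{Bergman metrics with constant holomorphic sectional curvatures}, J. Reine Angew. Math. 822 (2025), 203--220.
\bibitem[HL2]{HL2} X. Huang and S.-Y. Li, \emph{On point separation of Bergman space on Stein manifolds with constant holomorphic sectional curvature}, arXiv:2602.06813.
\bibitem[Ko]{Ko} S. Kobayashi, \emph{Geometry of bounded domains}, Trans. Amer. Math. Soc. 92 (1959), 267--290.
\bibitem[Ro]{Ro} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.
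\bibitem[RR]{RR} J.-P. Rosay and W. Rudin, \emph{Holomorphic maps from $\C^n$ to $\C^n$}, Trans. Amer. Math. Soc. 310 (1988), 47--86.
\bibitem[Yu]{Yu} Y. Yuan, \emph{Pseudoconvex domains in complex Euclidean space with finite-dimensional Bergman spaces}, arXiv:2610.21749.
\end{thebibliography}

\end{document}
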